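\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\f}{\mathrm{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\gep}{\varepsilon}
\newcommand{\que}{\mathrm{que}}
\newcommand{\ann}{\mathrm{ann}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}

\title[Wetting on a random wall]{Wetting on a random wall:\\ critical point shift and order of the transition}
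\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the wetting transition of an interface above a quenched random wall.
When the interface and the wall are two random walks on $\bbZ$, Berger and Massouli\'e asked whether the quenched critical point is strictly larger than the annealed one.
We prove that it is for every pair of non-degenerate symmetric walks, with no moment or regularity assumption; this includes the marginal case of finite variance.
Without symmetry the answer can be negative, even when the Harris criterion predicts that disorder is relevant: if the steps of the interface have a geometric tail which covers those of the wall, then the quenched free energy is explicit and the critical points coincide.
For an interface with log-concave steps that is able to follow the wall, this is the only exception.
We then consider a Gaussian interface of dimension one or two above a self-affine Gaussian wall.
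The transition has been predicted to be of first order as soon as the wall is rougher than the interface.
We prove that it is continuous in all of this range, except possibly for one value of the roughness exponent in dimension two.
\\[3pt]
{\it MSC2020 AMS classification:} Primary: 82B44, 60K37; Secondary: 82B41, 60K35.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An interface that lies above a hard wall, and is rewarded for touching it, undergoes a \emph{wetting} transition: its density of contacts becomes positive when the reward exceeds a critical value.
For a random walk above a flat wall, the critical point and the critical behavior can be computed, see \cite{Fish84,Giac07} and the review in \cite[\S2]{BM}.
In this article the wall is random and frozen.
We address the two basic questions about this kind of disorder: does it move the critical point, and does it make the transition discontinuous?

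The first question was raised by Berger and Massouli\'e \cite[\S4.2]{BM}, for a wall given by a second random walk.
On the basis of the Harris criterion \cite{H74}, they expect a shift of the critical point when the difference of the two walks is attracted to a stable law of index $\alpha<2$.
The case $\alpha=2$ is marginal, and they consider the answer there to be uncertain.
The analogous question is settled for pinning with i.i.d.\ rewards \cite{GLT10,BL18}.
It is also well understood when the hard-wall constraint is removed, which gives the random walk pinning model \cite{BT10,BS10,BS11,BGdH11,BL25a,BL25b}.
Quenched random walls without a reward are studied in \cite{BG02,MM}.
We do not know of an earlier rigorous answer to either question when both the constraint and the reward are present.

The second question comes from the physics literature.
Giugliarelli and Stella \cite{GS96} predicted, from transfer matrix computations, that the transition is of first order whenever the roughness exponent $\zeta$ of the wall exceeds that of the free interface.
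This means $\zeta>\frac12$ for a line and $\zeta>0$ for a surface, so that critical wetting would not be observable on a rough substrate in three dimensions.
The prediction was supported by replica and renormalization arguments \cite{SS98}; see also the mean-field study \cite{PSF96} and the review \cite{SSGD98}.

\subsubsection*{Overview of the results}
Our first main result (Theorem~\ref{th:main}) shows that the critical point is shifted for all symmetric walks, and for an arbitrary interface if the steps of the wall take all integer values.
For log-concave steps it gives a necessary and sufficient condition for a shift.
A condition is needed, because there is an integrable family in which the two critical points are equal (Theorem~\ref{th:queue}).
This family contains examples for every $\alpha\in(1,2]$, so the expectation of \cite{BM} fails in general.
The shift is deduced from a criterion that is valid for every pair of walks (Theorem~\ref{th:flip}): it occurs as soon as flipping one corner of the wall changes a certain partition function.

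Our second main result (Theorem~\ref{th:rough}) contradicts the prediction of a first-order transition.
For the lattice free field above a fractional Brownian wall, the density of contacts vanishes continuously at the critical point, for all $\zeta\in[\frac12,1)$ in dimension one and all $\zeta\in(0,1)\setminus\{\frac12\}$ in dimension two.

\subsubsection*{Overview of the article}
Sections~\ref{sec:RW} and~\ref{sec:rough} present the two models and the results.
Section~\ref{sec:comments} discusses the methods and what is left open.
Theorems~\ref{th:flip}, \ref{th:main} and~\ref{th:rough} are proved in Sections~\ref{sec:shift}, \ref{sec:rigid} and~\ref{sec:cont} respectively.
The integrable family and the basic properties of the free energy on a self-affine wall are treated in the appendices.

\section{Wetting on a random walk}
\label{sec:RW}

\subsection{The quenched and annealed models}
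Let $(X_i)_{i\geq1}$ and $(\xi_i)_{i\geq1}$ be two independent i.i.d.\ sequences of integers, with respective marginals $p$ and $q$.
The interface is $S_n=X_1+\dots+X_n$, with law~$\bP$, and the wall is $Y_n=\xi_1+\dots+\xi_n$, with law $\bbP$.
We set $W_n:=S_n-Y_n$ and denote by $\cA$ the support of $q$.
For $\lambda>0$, the partition function is
\begin{equation}
\label{def:Z}
Z^Y_{N,\lambda}:=\bE\Big[\prod_{n=1}^N m_\lambda(W_n)\,\ind_{\{W_N=0\}}\Big],
\qquad m_\lambda(x):=\ind_{\{x>0\}}+\lambda\ind_{\{x=0\}}.
\end{equation}

\begin{assumption}
\label{hyp:1}
Neither $X_1$ nor $\xi_1$ is constant. The walk $W$ oscillates, that is $\limsup W_n=+\infty$ and $\liminf W_n=-\infty$ a.s., and the support of $W_1$ generates the group $\bbZ$.
\end{assumption}

Oscillation holds under \cite[Assumption~1]{BM} for $W$.
The last condition is a normalization: if the group is $g\bbZ$, then $X_1$ and $\xi_1$ lie in a common class $c+g\bbZ$, and one subtracts $c$ and divides by $g$.
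Define
\[
\f^{\que}(\lambda):=\limsup_{N\to\infty}\frac1N\log Z^Y_{N,\lambda},\qquad
\f^{\ann}(\lambda):=\limsup_{N\to\infty}\frac1N\log\bbE Z^Y_{N,\lambda},
\]
and let $\lambda_c^{\que}:=\inf\{\lambda:\bbP(\f^{\que}(\lambda)>0)>0\}$ and $\lambda_c^{\ann}:=\inf\{\lambda:\f^{\ann}(\lambda)>0\}$.
These definitions make sense even if the partition function can vanish.
A decomposition at the last contact shows that the critical points are unchanged if the constraint $W_N=0$ is removed.

By Markov's inequality and the Borel--Cantelli lemma, $\lambda_c^{\que}\geq\lambda_c^{\ann}$.
The annealed model is the flat wetting model for $W$.
Its renewal representation (see \cite[Ch.~2]{Giac07} or \cite[\S2]{BM}) gives
\[
\lambda_c^{\ann}=1/\kappa,\qquad \kappa:=\bP\otimes\bbP(W_{\bar T}=0)\in(0,1),\qquad \bar T:=\min\{n\geq1:W_n\leq0\}.
\]

\subsection{Shift of the critical point}
We say that $p$ is \emph{geometric below $b$} if there is $s\in(0,1)$ such that $p(k-1)=sp(k)>0$ for all $k\leq b$.
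It is \emph{geometric above $a$} if there is $s\in(0,1)$ such that $p(k+1)=sp(k)>0$ for all $k\geq a$.
The pair $(p,q)$ is called \emph{memoryless} if $\cA$ has a maximum below which $p$ is geometric, or a minimum above which $p$ is geometric.

\begin{theorem}
\label{th:main}
Suppose that Assumption~\ref{hyp:1} holds, together with one of the following conditions:
\begin{itemize}
\item[(i)] $p$ and $q$ are symmetric about a common point;
\item[(ii)] $p$ is log-concave (its support is an interval and $p(k)^2\geq p(k-1)p(k+1)$), and $p>0$ on $\cA$;
\item[(iii)] $\cA=\bbZ$.
\end{itemize}
Then $\lambda_c^{\que}=\lambda_c^{\ann}$ if and only if $(p,q)$ is memoryless.
In cases {\rm(i)} and {\rm(iii)} one always has $\lambda_c^{\que}>\lambda_c^{\ann}$.
\end{theorem}

\subsection{An integrable family}
In the memoryless case the model is a single-server queue in disguise, and the steps of the wall need not even be independent.

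\begin{theorem}
\label{th:queue}
Let $p$ have a finite mean and be geometric below $b$, with ratio $s$.
Let $(\xi_i)$ be a stationary ergodic sequence of integers with $\xi_1\leq b$ and $\bbE\xi_1=\bE X_1$.
Then $\lambda_c^{\que}=\lambda_c^{\ann}=1/(1-s)$.
For $\lambda>1/(1-s)$, define $t>0$ by $se^t=1-1/\lambda$. Then
\[
\f^{\que}(\lambda)=\log\bE\big[e^{-t(X_1-\bE X_1)}\big]\qquad\bbP\text{-a.s.}
\]
If the $\xi_i$ are i.i.d., then moreover $\f^{\ann}(\lambda)=\f^{\que}(\lambda)+\log\bbE[e^{t(\xi_1-\bbE\xi_1)}]$.
\end{theorem}

\begin{example}
\label{ex:geom}
Take $p(k)=2^{k-2}$ for $k\leq1$, which is a centered probability, and any centered random walk $Y$ with steps at most $1$.
Both critical points are equal to $2$, and for $\lambda>2$
\[
\f^{\que}(\lambda)=\log\frac{\lambda^2}{4(\lambda-1)},\qquad\text{so that }\ \f^{\que}(2+u)\sim\tfrac14u^2\ \text{ as }u\downarrow0 .
\]
This applies to the simple random walk $Y$.
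It also applies when $\bbP(\xi_1<-x)\sim cx^{-\alpha}$ with $\alpha\in(1,2)$, in which case $\f^{\ann}(2+u)\sim c'u^\alpha$.
Disorder then changes the critical exponent from $\alpha$ to $2$, without moving the critical point.
\end{example}

\subsection{A general criterion: flipping a corner of the wall}
\label{sec:flip}
Here and in Sections~\ref{sec:shift}--\ref{sec:rigid}, we write $\lambda:=\lambda_c^{\ann}>1$ and $m:=m_\lambda$.
A step $a$ of the wall acts on the height of the interface through the matrix
\[
\T_a(x,y):=p(y-x+a)\,m(y),\qquad x,y\in\bbZ_+=\{0,1,\dots\}.
\]
For a word $w=a_1\cdots a_n$ on $\cA$, possibly empty, we set $\T_w:=\T_{a_1}\cdots\T_{a_n}$.
Define a column vector $h$ and a row vector $\mu$ by $h(0)=\mu(0)=1$ and, for $x\geq1$,
\[
h(x):=\lambda\,\bP\otimes\bbP(W_{\bar T}=0\mid W_0=x),\qquad
\mu(x):=\sum_{n\geq1}\bP\otimes\bbP(\bar T>n,\ W_n=x).
\]
Both are fixed by $\sum_aq(a)\T_a$, see Section~\ref{sec:star}, so $\mu\T_w$ and $\T_wh$ have finite entries.

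Let $a<b$ be in $\cA$ and $\ell:=b-a$.
Replacing two consecutive steps $ab$ by $ba$ raises one point of the wall by $\ell$, which changes one factor $m(y)$ into $m(y-\ell)$. Hence
\begin{equation}
\label{eq:comm}
\T_b\T_a-\T_a\T_b=\T_a\,\chi\,\T_b,\qquad \chi(y):=(\lambda-1)\ind_{\{y=\ell\}}-\ind_{\{y<\ell\}},
\end{equation}
where $\chi$ acts as a diagonal matrix.
The effect of the flip between two words $w,w'$ is the finite sum
\begin{equation}
\label{def:Delta}
\Delta_{a,b}(w,w'):=\sum_{y=0}^{\ell}(\mu\T_w\T_a)(y)\,\chi(y)\,(\T_b\T_{w'}h)(y).
\end{equation}

\begin{theorem}
\label{th:flip}
Suppose that Assumption~\ref{hyp:1} holds, and that $\Delta_{a,b}(w,w')\neq0$ for some $a<b$ in $\cA$ and some words $w,w'$.
Then there is $\lambda'>\lambda_c^{\ann}$ such that $\sum_{N\geq1}Z^Y_{N,\lambda'}<\infty$ a.s.
In particular, $\lambda_c^{\que}>\lambda_c^{\ann}$.
\end{theorem}

\begin{example}
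For two simple random walks, $p$ and $q$ are uniform on $\{0,1\}$ after normalization.
Then $\lambda=\frac43$, $\mu\equiv1$ and $h(x)=\frac43$ for $x\geq1$, and one finds $\Delta_{0,1}(10,\emptyset)=\frac5{81}$.
\end{example}

\section{Wetting on a self-affine wall}
\label{sec:rough}

We now let the wall be a fractional Brownian field $(Y_x)_{x\in\bbR^d}$ of roughness exponent $\zeta$.
This is the continuous centered Gaussian field with $Y_0=0$ and $\bbE(Y_x-Y_y)^2=c_Y|x-y|^{2\zeta}$, where $c_Y>0$ is arbitrary.

\begin{assumption}
\label{hyp:2}
Either $d=1$ and $\zeta\in[\frac12,1)$, or $d=2$ and $\zeta\in(0,1)\setminus\{\frac12\}$.
\end{assumption}

For a finite set $\Lambda\subset\bbZ^d$, let $\|\nabla f\|^2$ be the sum of $(f_x-f_y)^2$ over the edges $\{x,y\}$ that meet $\Lambda$, and let $(\nabla f,\nabla g)$ be the associated bilinear form.
The interface is $\phi+Y$. Its height $\phi$ above the wall vanishes outside $\Lambda$ and has law
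\begin{equation}
\label{def:gibbs}
\bP^Y_{\Lambda,\lambda}(\dd\phi):=\frac{1}{Z^Y_{\Lambda,\lambda}\,z_\Lambda}\,e^{-\frac12\|\nabla(\phi+Y)\|^2}\prod_{x\in\Lambda}\nu_\lambda(\dd\phi_x),
\qquad\nu_\lambda(\dd t):=\ind_{\{t>0\}}\dd t+\lambda\delta_0(\dd t).
\end{equation}
Here $z_\Lambda:=\int e^{-\frac12\|\nabla\phi\|^2}\prod_{x\in\Lambda}\dd\phi_x$ is the partition function of the free field, and $Z^Y_{\Lambda,\lambda}$ is defined by normalization.
For $\Lambda_N:=\{1,\dots,N-1\}^d$ we write $Z^Y_{N,\lambda}$, and we let $H_N$ be the number of zeros of $\phi$ in $\Lambda_N$.

\begin{proposition}
\label{prop:F}
Under Assumption~\ref{hyp:2}, the limit $\f(\lambda):=\lim_NN^{-d}\,\bbE\log Z^Y_{N,\lambda}$ exists in $[0,\infty)$, and
\begin{equation}
\label{eq:superadd}
\bbE\log Z^Y_{N,\lambda}\leq N^d\f(\lambda)+C_\lambda(N^{d-1}+\log N).
\end{equation}
Moreover, the critical point $\lambda_c:=\inf\{\lambda:\f(\lambda)>0\}$ belongs to $(0,\infty)$.
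\end{proposition}

The free energy is non-decreasing and convex in $\log\lambda$, so $\f(\lambda_c)=0$.
Wherever it exists, $\lambda\f'(\lambda)$ is the limiting density of contacts, and the transition is of first order if this density jumps at $\lambda_c$.

\begin{theorem}
\label{th:rough}
Under Assumption~\ref{hyp:2} the wetting transition is not of first order:
$\f(\lambda_c+u)=o(u)$ as $u\downarrow0$.
\end{theorem}

\section{Some related works and open questions}
\label{sec:comments}

\subsection{About the critical point shift}
Our proof follows the usual strategy of finding an event that is rare for the disorder but typical under its size-biased law, see \cite{BL25b}.
The idea of handling the marginal case with a quadratic form of kernel $|i-j|^{-1/2}$ is due to Giacomin, Lacoin and Toninelli \cite{GLT10}.
The difficulty here is that the size-biased wall is modified along entire excursions, and Theorem~\ref{th:queue} shows that these modifications can cancel exactly.
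Corner flips isolate a part of the disorder that acts locally.
We also use a dyadic version of the quadratic form, and a coarse-graining by number of contacts.
The only quantitative input about excursions is then the universal bound \eqref{eq:tail}, which is why no regular variation is needed.

We conjecture that the first conclusion of Theorem~\ref{th:main} holds under Assumption~\ref{hyp:1} alone.
By Theorem~\ref{th:flip}, it would suffice to show that the vanishing of all the sums \eqref{def:Delta} forces $(p,q)$ to be memoryless.
We prove this only in cases (i)--(iii).

\subsection{About the order of the transition}
The physical argument for a first-order transition is that following a rough wall has a cost, whose average acts as a long-range repulsion.
Our proof uses the fluctuations of this cost, in the spirit of the rounding theorem of Aizenman and Wehr \cite{AW90} and of the smoothing inequality of \cite{GT06}.
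These results do not apply directly: the disorder has long-range correlations, and for $d=1$ and $\zeta>\frac12$ a long excursion has a stretched exponential cost.
For i.i.d.\ rewards, such a cost can allow a first-order transition to survive disorder \cite{Lac17}.

We do not determine the critical exponent. Nor do we treat $d=2$, $\zeta=\frac12$, where the bound of Lemma~\ref{lem:flight} acquires a logarithmic factor that defeats both of our arguments.

\section{Shift of the critical point: proof of Theorem~\ref{th:flip}}
\label{sec:shift}

\subsection{The annealed critical measure}
\label{sec:star}
An \emph{excursion} is the sequence $(X_i,\xi_i)_{i\leq\bar T}$ under $\bP\otimes\bbP(\,\cdot\mid W_{\bar T}=0)$.
Let $\bP^*$ be the law of a concatenation of i.i.d.\ excursions, and let $\tau_j$ be the end of the $j$-th one.
At most one cyclic shift of a sequence of sum zero has all its proper partial sums positive.
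Also, $\bP\otimes\bbP(W_n=0)\leq Cn^{-1/2}$ by the Kolmogorov--Rogozin inequality.
Hence $\bP^*(\tau_1=n)\leq Cn^{-3/2}$, and
\begin{equation}
\label{eq:tail}
\bE^*[\min(\tau_1,n)]\leq C\sqrt n .
\end{equation}
Summing over the ways to complete the current excursion, we see that the first $n$ steps take given values with $\bP^*$-probability
\begin{equation}
\label{eq:star}
h(W_n)\prod_{i=1}^np(X_i)\,q(\xi_i)\,m(W_i).
\end{equation}
Every integer is a sum of possible steps of $W$. Putting the positive steps first shows that $h$ and $\mu$ are positive on $\bbZ_+$.
Thus, under $\bP^*$, $W$ is an irreducible recurrent Markov chain on $\bbZ_+$, with transition probabilities $\sum_aq(a)\T_a(x,y)h(y)/h(x)$.
The expected number of visits to $x$ in an excursion is $\pi(x):=\mu(x)h(x)$, so $\pi$ is the invariant measure with $\pi(0)=1$.
In particular $\sum_aq(a)\T_a$ fixes $h$ and $\mu$.
We write $\bP^*_x$ when the chain starts from $x$.

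\subsection{Corner variables}
Fix $a<b$ and $w,w'$ such that $\Delta_{a,b}(w,w')\neq0$.
Let $r$ be a prime number larger than $|w|+|w'|+2$ and than the period of the chain.
The $i$-th \emph{block} consists of the steps $(i-1)r+1,\dots,ir$.
Set $\gep_i=1$ if the steps of the wall in this block begin with $wbaw'$, set $\gep_i=-1$ if they begin with $wabw'$, and set $\gep_i=0$ otherwise.
Under $\bbP$, the $\gep_i$ are i.i.d.\ and centered.

Let $\cG$ be the $\sigma$-field that records all the steps $(X_n,\xi_n)$, except for the order of the two letters $a,b$ in each block with $\gep_i\neq0$.
Exchanging these letters changes $W$ only at the corner time $(i-1)r+|w|+1$.
Hence $(W_{ir})_{i\geq0}$ is $\cG$-measurable, and by \eqref{eq:star} the $\gep_i$ are independent under $\bP^*(\,\cdot\mid\cG)$, with
\[
\bar\gep_i:=\bE^*[\gep_i\mid\cG]=|\gep_i|\,\frac{m(y_i-\ell)-m(y_i)}{m(y_i-\ell)+m(y_i)} .
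\]
Here $y_i$ is the value of $W$ at the corner time for the order $ab$.
Note that $\bar\gep_i$ is a function of $W_{(i-1)r}$ and of the $i$-th block, which vanishes if $W>\ell$ at the corner time.

Let $0=\sigma_0<\sigma_1<\cdots$ be the indices $i$ such that $W_{ir}=0$.
They are $\cG$-measurable, and they cut the sequence of blocks into i.i.d.\ \emph{cycles}.

\begin{lemma}
\label{lem:cycle}
The number of excursions in a cycle has a finite exponential moment, and $\bE^*[\min(\sigma_1,n)]\leq C\sqrt n$.
Moreover,
\[
\bE^*\Big[\sum_{i=1}^{\sigma_1}|\bar\gep_i|\Big]<\infty\qquad\text{and}\qquad\beta:=\bE^*\Big[\sum_{i=1}^{\sigma_1}\bar\gep_i\Big]\neq0 .
\]
\end{lemma}

\begin{proof}
We have $r\sigma_1=\tau_J$, where $J$ is the first return to $0$ of the random walk $(\tau_j\bmod r)$ on a finite group.
So $J$ has an exponential tail, and the second claim follows from \eqref{eq:tail} and Wald's identity.

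By the choice of $r$, the chain $(W_{ir})_i$ is irreducible and recurrent. It has invariant measure $\pi$, so it visits $x$ on average $\pi(x)$ times per cycle.
The first expectation is therefore at most $\sum_x\pi(x)\bP^*_x(W_{|w|+1}\leq\ell)=\pi([0,\ell])$.
Let $\hat q>0$ be the $\bbP$-probability of the word $wabw'$. By \eqref{eq:star} and \eqref{eq:comm},
\[
\beta=\sum_x\pi(x)\bE^*_x[\gep_1]=\hat q\sum_x\mu(x)\big(\T_w(\T_b\T_a-\T_a\T_b)\T_{w'}h\big)(x)=\hat q\,\Delta_{a,b}(w,w').\qedhere
\]
\end{proof}

Let $L_k:=\min\{L:\bP^*(\sigma_k\leq L)\geq\frac12\}$, so that we also have $\bP^*(\sigma_k\geq L_k)\geq\frac12$.
Since $\bP^*(\sigma_k>L)\leq kL^{-1}\bE^*[\min(\sigma_1,L)]\leq CkL^{-1/2}$, we get
\begin{equation}
\label{eq:median}
L_k\leq Ck^2 .
\end{equation}

\subsection{A test for the presence of the interface}
An \emph{interval of level $j$} is a set of integers of the form $(n2^j,(n+1)2^j]$.
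Given integers $j_0$ and $M$, we call \emph{cells} the intervals of level $j_0+M$, and we set
\[
A(i,i'):=\sum_{j=j_0+1}^{j_0+M}2^{-j/2}\,\ind_{\{i\neq i'\text{ lie in the same interval of level }j\}},\qquad
Q_I(\gep):=\sum_{i,i'\in I}A(i,i')\gep_i\gep_{i'} .
\]
If $I$ is a union of cells, then $Q_I$ is the sum of the contributions of these cells.
We have $\sum_{i'}A(i,i')^2\leq\sum_{j,j'}2^{-|j-j'|/2}\leq6M$.
So, for independent centered variables $\eta_i$ with variances at most $1$,
\begin{equation}
\label{eq:var}
Q_I(\eta)\ \text{ is centered, with variance at most }\ 12M|I| .
\end{equation}
Given $c_1>0$ and $k$, we say that an interval is \emph{marked} if it contains a union $I$ of consecutive cells with $Q_I(\gep)\geq c_1Mk$.
This event depends only on the wall.

\begin{proposition}
\label{prop:test}
There are constants $j_0,c_1,C_1$ such that the following holds for all $M\geq C_1$ and $k\geq k_0(M)$, with $L:=L_k$.
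\begin{itemize}
\item[(i)] Under $\bbP$, any interval of length $2L$ is marked with probability at most $C_1/M$.
\item[(ii)] For any $l\geq0$, under $\bP^*$ and conditionally on the first $l$ cycles, the probability that $\sigma_{l+k}-\sigma_l\leq L$ and that $(\sigma_l,\sigma_{l+k}]$ is marked is at least $1/3$.
\end{itemize}
\end{proposition}

\begin{proof}
The constants $C,C'$ below do not depend on $M$, $k$ or $l$.
We start with (ii).
Say that $i\in(\sigma_{n-1},\sigma_n]$ is \emph{far} if $\min(i-\sigma_{n-1},\sigma_n-i)>2^{j_0}$.
By dominated convergence we can fix $j_0$ so that the sum of $|\bar\gep_i|$ over the far points of a cycle has expectation at most $|\beta|/4$.
By Lemma~\ref{lem:cycle} and the law of large numbers, the following bounds hold with probability tending to $1$ as $k\to\infty$:
\begin{equation}
\label{eq:LLN}
\Big|\sum_i\bar\gep_i\Big|-\sum_{i\text{ far}}|\bar\gep_i|\geq\frac23|\beta|k,\qquad
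\sum_i|\bar\gep_i|\leq Ck,\qquad
\sum_{n=l+1}^{l+k}\min\Big(1,\frac{\sigma_n-\sigma_{n-1}}{2^j}\Big)\leq\frac{Ck}{2^{j/2}} .
\end{equation}
Here $i$ ranges over $(\sigma_l,\sigma_{l+k}]$ and $j$ over $(j_0,j_0+M]$.
The event that \eqref{eq:LLN} holds and $\sigma_{l+k}-\sigma_l\leq L$ is $\cG$-measurable and independent of the first $l$ cycles. Its probability is at least $\frac12-o(1)$.
We work on this event, and let $I$ be the union of the cells contained in $(\sigma_l,\sigma_{l+k}]$.

\smallskip\noindent
{\it The conditional mean.}
Let $\mathcal N_j$ be the set of intervals of level $j$ in $I$ that contain a point which is not far.
Each of them is equal or adjacent to an interval of level $j$ containing one of $\sigma_l,\dots,\sigma_{l+k}$.
Cutting this sequence at its gaps longer than $2^j$, we see that it meets at most $2+2Ck2^{-j/2}$ intervals of level $j$.
Thus $|\mathcal N_j|\leq C'k2^{-j/2}$ for large $k$.

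A point of $(\sigma_l,\sigma_{l+k}]$ that is not covered by $\mathcal N_j$ is either far, or one of at most $2^{j_0+M+1}$ points outside $I$.
So for large $k$ the sum of $\bar\gep_i$ over the covered points is at least $|\beta|k/2$ in absolute value.
By the Cauchy--Schwarz inequality,
\[
Q_I(\bar\gep)\geq\sum_{j=j_0+1}^{j_0+M}2^{-j/2}\bigg(\sum_{J\in\mathcal N_j}\Big(\sum_{i\in J}\bar\gep_i\Big)^2-\sum_{i\in I}\bar\gep_i^{\,2}\bigg)\geq\frac{\beta^2}{4C'}Mk-3Ck .
\]
With $c_1:=\beta^2/(16C')$, this is at least $2c_1Mk$ for large $M$.

\smallskip\noindent
{\it The fluctuations.}
Set $\eta_i:=\gep_i-\bar\gep_i$, so that
\[
Q_I(\gep)-Q_I(\bar\gep)=2\sum_{i,i'\in I}A(i,i')\eta_i\bar\gep_{i'}+Q_I(\eta).
\]
Condition on $\cG$ and on the first $l$ cycles. Then the $(\eta_i)_{i\in I}$ are independent and centered.
The operator norm of $A$ is bounded by a constant depending only on $j_0$ and $M$, so the first term has second moment at most $C(M)k$.
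By \eqref{eq:var} and \eqref{eq:median}, the second term has second moment at most $CMk^2$.
Chebyshev's inequality bounds the conditional probability that $Q_I(\gep)<c_1Mk$ by $C(M)/k+C/M$.
This is less than $1/10$ if $M$, and then $k$, are large, which proves (ii).

\smallskip
For (i), consider the cells contained in the interval. Under $\bbP$ their contributions are independent and centered.
If the interval is marked, then one of their partial sums is at least $c_1Mk/2$ in absolute value.
By Kolmogorov's maximal inequality, \eqref{eq:var} and \eqref{eq:median}, this has probability at most $96ML/(c_1Mk)^2\leq C/M$.
\end{proof}

\subsection{Coarse-graining and conclusion}
We first select a good scale.
By \eqref{eq:median} we have $L_k/k^3\to0$, so there are arbitrarily large $k$ such that $L_{jk}\leq j^3L_k$ for all $j\geq1$.
For such $k$ we have $\bP^*(\sigma_k\leq j^3L_k)^j\geq\bP^*(\sigma_{jk}\leq L_{jk})\geq\frac12$, and hence $\bP^*(\sigma_k>j^3L_k)\leq1/j$.
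It follows that there is a \emph{universal} constant $C_2$ such that, for all these $k$,
\begin{equation}
\label{eq:moment}
\bE^*\big[(2+\sigma_{3k}/L_k)^{1/4}\big]\leq C_2^{1/4}/e .
\end{equation}
Fix $M\geq C_1$ such that $4C_2^2(C_1/M)^{1/24}\leq1/e$.
Then fix $k\geq k_0(M)$ satisfying \eqref{eq:moment}, and let $L:=L_k$.

Let $E_n$ be the following event for the wall.
There are integers $0=J_0\leq J_1\leq\dots\leq J_n$ with $\prod_{l=1}^n(1+J_l-J_{l-1})\leq C_2^n$, and a set of at least $n/24$ indices $l<n$ for which the intervals $(J_lL,(J_l+2)L]$ are pairwise disjoint and marked.
The number of admissible sequences $(J_l)$ is at most $C_2^{2n}(\sum_{g\geq1}g^{-2})^n\leq(2C_2^2)^n$.
Under $\bbP$, disjoint intervals are marked independently, so Proposition~\ref{prop:test}(i) gives
\begin{equation}
\label{eq:rare}
\bbP(E_n)\leq(2C_2^2)^n\,2^n\,(C_1/M)^{n/24}\leq e^{-n}.
\end{equation}

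Under $\bP^*$, split the first $3kn$ cycles into $n$ groups of $3k$, numbered from $0$, and take $J_l:=\lfloor\sigma_{3kl}/L\rfloor$.
Call a group \emph{successful} if its first $k$ cycles span a marked interval of length at most $L$, and each of its two other sets of $k$ cycles has length at least $L$.
If group $l$ is successful, then $(J_lL,(J_l+2)L]$ contains this marked interval and $J_{l+1}\geq J_l+2$.
Let $G_n$ be the intersection of the following three events.
\begin{itemize}
\item At least $n/24$ groups are successful.
By Proposition~\ref{prop:test}(ii), their number dominates a binomial variable of parameters $(n,\frac1{12})$, so this fails with probability at most $e^{-n/96}$.
\item We have $\prod_{l=1}^n(1+J_l-J_{l-1})\leq C_2^n$.
By \eqref{eq:moment}, the independence of the groups and Markov's inequality, this fails with probability at most $e^{-n}$.
\item The first $3kn$ cycles contain at most $C_3n$ excursions.
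By Lemma~\ref{lem:cycle}, we can choose the integer $C_3=C_3(k)$ so that this fails with probability at most $e^{-n}$.
\end{itemize}
On $G_n$, the event $E_n$ occurs whatever the steps of the wall are after time $\tau_{C_3n}$.

Let $\Xi_j(Y)$ be the contribution to $\sum_NZ^Y_{N,\lambda}$ of the paths with exactly $j$ contacts.
By \eqref{eq:star}, $\Xi_j\,\dd\bbP$ is the law of the wall obtained by running $j$ excursions under $\bP^*$ and continuing with independent steps of law $q$.
Hence $\bbE\,\Xi_j=1$ and, with $n(j):=\lfloor j/C_3\rfloor$,
\[
\bbE\big[\Xi_j\ind_{E_{n(j)}^c}\big]\leq\bP^*(G_{n(j)}^c)\leq3e^{-n(j)/96}.
\]
For $\lambda<\lambda'<\lambda e^{1/(96C_3)}$, the series $\sum_j(\lambda'/\lambda)^j\,\Xi_j\ind_{E^c_{n(j)}}$ therefore has a finite mean.
By \eqref{eq:rare}, almost surely only finitely many $E_n$ occur.
We conclude that $\sum_NZ^Y_{N,\lambda'}=\sum_j(\lambda'/\lambda)^j\,\Xi_j<\infty$ a.s.\qed

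\section{Invariance under flips: proof of Theorem~\ref{th:main}}
\label{sec:rigid}

Suppose first that $(p,q)$ is memoryless.
Reversing time replaces $(X_1,\xi_1)$ by $(-X_1,-\xi_1)$ and preserves the law of $Z^Y_{N,\lambda}$.
Since $N^{-1}\log Z^Y_{N,\lambda}$ converges a.s.\ for both orientations (by Kingman's theorem, as in Appendix~\ref{app:queue}), we may assume that $p$ is geometric below $\max\cA$.
Then the negative part of $X_1$ is integrable and $\xi_1$ is bounded above.
As $W$ oscillates, $X_1$ and $\xi_1$ are integrable with the same mean, and Theorem~\ref{th:queue} gives $\lambda_c^{\que}=\lambda_c^{\ann}$.

Conversely, suppose that $\lambda_c^{\que}=\lambda_c^{\ann}$. By Theorem~\ref{th:flip},
\begin{equation}
\label{eq:zero}
\Delta_{a,b}(w,w')=0\qquad\text{for all }a<b\text{ in }\cA\text{ and all words }w,w' .
\end{equation}
We show that this is impossible in cases (i) and (iii), and that it makes $(p,q)$ memoryless in case (ii).

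\subsection{Symmetric walks}
Choose $a<b$ in $\cA$ that are images of each other under the symmetry.
Then $p(a)=p(b)$ and $m(x)\T_a(x,y)=m(y)\T_b(y,x)$.
Since $W$ is symmetric, time reversal gives $\mu=\lambda^{-1}mh$.
Setting $v:=(\T_b\T_a-\T_a\T_b)h$, we deduce that $\mu(\T_b\T_a-\T_a\T_b)=\lambda^{-1}mv$.
Now $\Delta_{a,b}(w,\emptyset)=\sum_x(\mu\T_w)(x)v(x)$, where the series converges absolutely by \eqref{eq:comm}. Therefore
\[
0=\Delta_{a,b}(ba,\emptyset)-\Delta_{a,b}(ab,\emptyset)=\lambda^{-1}\sum_{x\geq0}m(x)v(x)^2,
\]
and $v=0$.
Let $f:=\T_bh$. Both $f(\ell)$ and $f(\ell-1)$ are positive, because $\bP(X_1>a)>0$.
By \eqref{eq:comm}, the equation $v(b-k)=0$ reads
\[
p(k)=\sum_{j=1}^{\ell}\alpha_j\,p(k-j)\quad\text{for all }k\leq b,\qquad\text{with }\ \alpha_j:=\frac{m(\ell-j)f(\ell-j)}{(\lambda-1)f(\ell)}\geq0,\quad\alpha_1>0 .
\]
Let $\ell'$ be the largest $j$ with $\alpha_j>0$, and let $P_k:=(p(k),\dots,p(k-\ell'+1))$.
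Then $P_k=\mathsf M^nP_{k-n}$ for all $k\leq b$ and $n\geq0$, where the companion matrix $\mathsf M$ is non-negative and primitive.
By the Perron--Frobenius theorem, the images of the positive cone under $\mathsf M^n$ shrink to the leading eigendirection.
So every $P_k$ lies in this direction, and there is $\theta>0$ with $p(k)=\theta p(k-1)$ for all $k\leq b$.
Since $0<\bP(X_1\leq b)\leq1$, we must have $\theta>1$ and $p(b)>p(a)$, which is a contradiction.

\subsection{Log-concave steps}
Fix $a<b$ in $\cA$ and set
\[
\omega(x,y):=(\mu\T_a)(x)\,(\T_b\T_a)(x,y)\,(\T_bh)(y).
\]
Since $p(a),p(b)>0$, the first and last factors are positive, and $\omega(\ell,\ell)>0$.
Log-concavity implies that the $2\times2$ minors of $\T_a$ and $\T_b$ are non-negative.
By the Cauchy--Binet formula, the same holds for $\omega$.
From \eqref{eq:zero} and \eqref{eq:comm} we get
\begin{equation}
\label{eq:three}
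\sum_{x,y}\omega(x,y)\chi(x)=\sum_{x,y}\omega(x,y)\chi(y)=\sum_{x,y}\omega(x,y)\chi(x)\chi(y)=0,
\end{equation}
since these sums are $\Delta_{a,b}(\emptyset,ab)$, $\Delta_{a,b}(ab,\emptyset)$ and $\Delta_{a,b}(ba,\emptyset)-\Delta_{a,b}(ab,\emptyset)$.

Split $\bbZ_+$ into $I_0:=[0,\ell)$, $I_1:=\{\ell\}$ and $I_2:=(\ell,\infty)$.
Let $\omega_{ij}$ be the mass of $I_i\times I_j$, which is finite unless $i=j=2$.
With $\gamma:=\lambda-1$, put $U_j:=\gamma\omega_{1j}-\omega_{0j}$ and $V_i:=\gamma\omega_{i1}-\omega_{i0}$.
By \eqref{eq:three}, $U_0+U_1+U_2=0$ and $U_0=\gamma U_1$.
If $U_1>0$, then $U_2<0$, which contradicts $\omega_{01}\omega_{12}\geq\omega_{02}\omega_{11}$.
So $U_1\leq0$, and in the same way $V_1\leq0$.
On the other hand, substituting $\omega_{00}=\gamma\omega_{10}-\gamma U_1$ and $\omega_{01}=\gamma\omega_{11}-U_1$ gives
\[
0\leq\omega_{00}\omega_{11}-\omega_{01}\omega_{10}=-U_1V_1 .
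\]
Hence $U_1=0$ or $V_1=0$.

Suppose that $U_1=0$, so that $U_0=U_2=0$ as well.
The measures $g_0(y):=\sum_{x<\ell}\omega(x,y)$ and $g_1(y):=\gamma\omega(\ell,y)$ then give the same mass to each $I_j$.
They satisfy $g_0(y)g_1(y')\geq g_0(y')g_1(y)$ for $y<y'$, and $g_0(\ell)=g_1(\ell)>0$.
So $g_1\leq g_0$ on $I_0$ and $g_1\geq g_0$ on $I_2$, which forces $g_0=g_1$.
Consequently, all the minors of $\T_b\T_a$ with rows $(x,\ell)$, $x<\ell$, vanish.

Take the rows $(\ell-1,\ell)$ and the columns $(z,z+1)$, with $z\geq1$.
In the Cauchy--Binet expansion of this minor all terms are non-negative, and the term with intermediate indices $(0,z)$ is a positive multiple of
\[
\big(p(a+1)p(a+z)-p(a)p(a+z+1)\big)^2 .
\]
This square vanishes for all $z\geq1$, and $p(a),p(a+1)>0$, so $p$ is geometric above $a$.
If instead $V_1=0$, we exchange the roles of rows and columns.
The square becomes $(p(b-1)p(b-z)-p(b)p(b-z-1))^2$, and $p$ is geometric below $b$.

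Thus, for every $a<b$ in $\cA$, $p$ is geometric above $a$ or below $b$.
If it is geometric below every $b\in\cA$, then $\cA$ is bounded above because $p$ is summable, and $(p,q)$ is memoryless.
Otherwise, $p$ fails to be geometric below some $b\in\cA$, and increasing $b$ if necessary we may assume that $b>\inf\cA$.
Then $p$ is geometric above every $a<b$ in $\cA$. So $\cA$ is bounded below, and $(p,q)$ is again memoryless.

\subsection{Walls with full support}
Let $G_w(k):=\sum_{x\geq0}(\mu\T_w)(x)p(k-x)$, $G:=G_\emptyset$ and $D(k):=(\T_kh)(0)$.
For the letters $k$ and $k+1$, condition \eqref{eq:zero} with $w'=\emptyset$ reads
\begin{equation}
\label{eq:ratio}
\lambda\,G_w(k)D(k+1)=(\lambda-1)\,G_w(k+1)D(k),\qquad k\in\bbZ .
\end{equation}
Now $G(k)>0$ if and only if $\bP(X_1\leq k)>0$, and $D(k)>0$ if and only if $\bP(X_1\geq k)>0$.
So \eqref{eq:ratio} prevents the support of $p$ from having a minimum or a maximum, and $G$ and $D$ are positive everywhere.
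Then \eqref{eq:ratio} shows that each $G_w$ is proportional to $G$.
For the one-letter word $a$, this means that $\sum_{x\geq0}G(x+a)m(x)p(k-x)=c_aG(k)$ for some constant $c_a$.
Subtracting the same identity for $(a+1,k-1)$, we obtain
\begin{equation}
\label{eq:span}
\lambda G(a)\,p(k)-(\lambda-1)G(a+1)\,p(k-1)=c_aG(k)-c_{a+1}G(k-1),\qquad a,k\in\bbZ .
\end{equation}

By duality, $\mu(x)$ is the probability that $x$ is a strict ascending ladder height of $W$, so $\mu\leq1$ and $\sum_x\mu(x)=\infty$.
Hence $G$ is bounded, tends to $0$ at $-\infty$, and is not summable.
The first two properties imply that $G$ satisfies no non-trivial linear recurrence with constant coefficients on $\bbZ$, because a bounded solution of such a recurrence is almost periodic.
In particular $G(a+1)/G(a)$ is not constant.
Using \eqref{eq:span} for two suitable values of $a$, we find constants such that, for all $k$,
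\[
p(k)=\alpha_0G(k)+\alpha_1G(k-1),\qquad p(k-1)=\alpha_0'G(k)+\alpha_1'G(k-1).
\]
The two resulting expressions of $p(k-1)$ give a recurrence for $G$. It must be trivial, so $\alpha_1=0$.
Then $p=\alpha_0G$, which is impossible since $G$ is not summable.\qed

\section{Continuity of the transition: proof of Theorem~\ref{th:rough}}
\label{sec:cont}

In this section $\lambda=\lambda_c$ unless otherwise stated.
We write $Z^Y_N:=Z^Y_{N,\lambda_c}$, and $\langle\cdot\rangle^Y$ for the expectation under $\bP^Y_{\Lambda_N,\lambda_c}$.
We denote by $\Gamma$ the free field on $\Lambda_N$ with zero boundary condition, whose density is $z_{\Lambda_N}^{-1}e^{-\frac12\|\nabla\Gamma\|^2}$.

The idea is the following. At $\lambda_c$, the quantity $\bbE\log Z^Y_N$ is small.
If the density of contacts were positive, a statistically undetectable roughening of the wall would decrease it by more than the cost of leaving the wall altogether.
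``Undetectable'' refers to a standard consequence of the entropy inequality: if the relative entropy of $\mathbb Q_N$ with respect to $\bbP_N$ is bounded and $\bbP_N(E_N)\to0$, then $\mathbb Q_N(E_N)\to0$.

\subsection{Monotonicity and the critical density of contacts}
The measure \eqref{def:gibbs} has a log-supermodular density with respect to a product measure, so it satisfies the FKG inequality.
It follows that $\phi$ is stochastically decreasing in $\lambda\in[0,\infty)$ and increasing in its boundary values.
It is also increasing in $\Lambda$, since reducing $\Lambda$ amounts to conditioning $\phi$ to vanish on the removed sites.
Define
\[
\rho^Y(x):=\inf_{\Lambda\ni x}\bP^Y_{\Lambda,\lambda_c}(\phi_x=0),\qquad\rho:=\bbE\,\rho^Y(0).
\]
The increments of $Y$ form a mixing stationary field, so the ergodic theorem applies to $(\rho^Y(x))_x$.
We bound the probability of a contact at $x\in\Lambda_N$ from below by $\rho^Y(x)$, and from above, away from the boundary, by its value in the box $x+[-R,R]^d$. This gives
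\begin{equation}
\label{eq:density}
N^{-d}\,\bbE\langle H_N\rangle^Y\to\rho,\qquad\bbP\big(\langle H_N\rangle^Y\geq\tfrac12\rho N^d\big)\to1 .
\end{equation}
For $\lambda>\lambda_c$, the same upper bound gives $\f(\lambda)\leq\log(\lambda/\lambda_c)\,\bbE\,\bP^Y_{[-R,R]^d,\lambda}(\phi_0=0)$.
Letting $\lambda\downarrow\lambda_c$ and then $R\to\infty$, we see that it suffices to prove that $\rho=0$.
\emph{From now on we assume that $\rho>0$.}

\subsection{The cost of leaving the wall}
Let $D_N:=N^{d-2+2\zeta}$ if $\zeta>\frac12$, and $D_N:=N^{d/2}$ if $\zeta\leq\frac12$.
Since $\f(\lambda_c)=0$, \eqref{eq:superadd} gives
\begin{equation}
\label{eq:upper}
\bbE\log Z^Y_N\leq CD_N .
\end{equation}
Let $r_x$ be the $\ell^\infty$-distance from $x$ to $\bbZ^d\setminus\Lambda_N$, and let $B_x:=r_x^\gamma$.
We take $\gamma=\frac14$ if $d=2$. If $d=1$, we take $\gamma=\zeta$ for $\zeta>\frac12$ and $\gamma=\frac34$ for $\zeta=\frac12$.
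In all cases $\|\nabla B\|^2\leq CD_N$.

\begin{lemma}
\label{lem:flight}
{\rm(i)} Let $Y'$ be any wall, and let $u$ satisfy $u\geq Y'+B$ on $\Lambda_N$ and $u=Y'$ outside. Then $\log Z^{Y'}_{N,\lambda}\geq-\frac12\|\nabla u\|^2-CN^{d-1}$ for all $\lambda$.

{\rm(ii)} There is a function $u^Y\geq Y$, equal to $Y$ outside $\Lambda_N$, such that $\bbE\|\nabla u^Y\|^2\leq CD_N$.
\end{lemma}

\begin{proof}
(i) Keep only the configurations without contacts, and substitute $\phi+Y'=u+\Gamma$.
The event $E:=\{|\Gamma_x|<B_x\text{ for all }x\in\Lambda_N\}$ is symmetric, so Jensen's inequality gives
\[
Z^{Y'}_{N,\lambda}\geq e^{-\frac12\|\nabla u\|^2}\,\bE\big[e^{-(\nabla u,\nabla\Gamma)}\ind_E\big]\geq e^{-\frac12\|\nabla u\|^2}\,\bP(E).
\]
By \v Sid\'ak's inequality \cite{Sid67}, $\bP(E)\geq\prod_x\bP(|\Gamma_x|<B_x)$.
We have $\Var\Gamma_x\leq r_x$ if $d=1$ and $\Var\Gamma_x\leq C\log(1+r_x)$ if $d=2$, so this product is at least $e^{-CN^{d-1}}$.

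(ii) Let $Y^*_x(r):=\max\{Y_y:y\in\bbR^d,\ |y-x|_\infty\leq r\}$ and $u^Y_x:=\int_1^2Y_x^*(tr_x)\,\dd t$.
If $x'$ is a neighbor of $x$, then $Y^*_{x'}(tr_{x'})\leq Y^*_x(tr_x+3)$ for $t\in[1,2]$.
Since $Y_x^*(\cdot)$ is non-decreasing, we get
\[
u^Y_{x'}-u^Y_x\leq\min(1,3/r_x)\,\big(Y_x^*(2r_x+3)-Y_x\big),
\]
and the same bound holds with $x$ and $x'$ exchanged.
By self-similarity, $\bbE(u^Y_{x'}-u^Y_x)^2\leq C(1+r_x)^{2\zeta-2}$.
Hence $\bbE\|\nabla u^Y\|^2\leq CN^{d-1}\sum_{r=1}^Nr^{2\zeta-2}$, which is at most $CD_N$ under Assumption~\ref{hyp:2}.
\end{proof}

\subsection{The case $\zeta\leq\frac12$: adding a small noise to the wall}
Fix $t>0$, and set $\delta:=tN^{-d/2}$ and $s:=\sqrt{1+\delta}$.
Let $Y':=sY+\sqrt\delta\,\Gamma$, with $\Gamma$ independent of $Y$.
We first show that
\begin{equation}
\label{eq:partial}
\bbE\big[Z^{Y'}_{N,s\lambda_c}\,\big|\,Y\big]\leq Z^Y_N .
\end{equation}
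Write $Y=Y^{\rm h}+Y^\circ$, where $Y^{\rm h}$ is harmonic in $\Lambda_N$ and $Y^\circ$ vanishes outside.
If $g$ denotes the density of $\Gamma$, then $Z^Y_N=e^{-\frac12\|\nabla Y^{\rm h}\|^2}\int g(\phi+Y^\circ)\prod_x\nu_{\lambda_c}(\dd\phi_x)$, and similarly for $Y'$.
By Gaussian convolution, the average of $g(f+\sqrt\delta\,\Gamma)$ is $s^{-|\Lambda_N|}g(f/s)$.
The change of variables $\phi=s\phi'$ turns $\nu_{s\lambda_c}$ into $s\nu_{\lambda_c}$.
So the left-hand side of \eqref{eq:partial} equals $e^{-\frac\delta2\|\nabla Y^{\rm h}\|^2}Z^Y_N$, which proves \eqref{eq:partial}.

Since $Z^{Y'}_{N,s\lambda_c}=Z^{Y'}_N\langle s^{H_N}\rangle^{Y'}$, two applications of Jensen's inequality yield
\begin{equation}
\label{eq:AW}
(\log s)\,\bbE\langle H_N\rangle^{Y'}\leq\bbE\log Z^Y_N-\bbE\log Z^{Y'}_N .
\end{equation}
Apply Lemma~\ref{lem:flight} with $u:=su^Y+(1+\sqrt\delta\,K)B$, where $K:=\max_{x\in\Lambda_N}|\Gamma_x|/B_x$.
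We have $\delta\,\bbE K^2\leq C\delta\log N\to0$.
Together with \eqref{eq:upper}, this bounds the right-hand side of \eqref{eq:AW} by $CN^{d/2}$ for large $N$, with $C$ \emph{independent of $t$}.

It remains to compare the laws of $Y$ and $Y'$ on $\{0,\dots,N\}^d$.
Both fields vanish at $0$, so it is enough to consider linear forms with coefficients $(a_x)$ of sum zero. Let $\hat a$ be their Fourier transform.
As $d+2\zeta\geq2$,
\[
\Var\Big(\sum_xa_xY_x\Big)=c\int_{\bbR^d}\frac{|\hat a(k)|^2}{|k|^{d+2\zeta}}\,\dd k\geq c'\int_{[-\pi,\pi]^d}\frac{|\hat a(k)|^2}{|k|^2}\,\dd k\geq c''\Var\Big(\sum_xa_x\Gamma_x\Big).
\]
For the last step, write the variance as the supremum of $(\sum_xa_xf_x)^2/\|\nabla f\|^2$ over functions $f$ vanishing outside $\Lambda_N$, and use Parseval's identity and the Cauchy--Schwarz inequality.
The covariance matrices of $Y$ and $Y'$ therefore satisfy $\Sigma\leq\Sigma'\leq(1+C\delta)\Sigma$.
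So the relative entropy of the law of $Y'$ with respect to that of $Y$ is at most $C\delta^2N^d=Ct^2$.

By \eqref{eq:density}, it follows that $\bbE\langle H_N\rangle^{Y'}\geq\frac14\rho N^d$ for large $N$.
Then \eqref{eq:AW} gives $t\rho\leq C$. Since $t$ is arbitrary, this is a contradiction.

\subsection{The case $\zeta>\frac12$: digging a valley in the wall}
We first show that an interface with a positive density of contacts follows the wall at the macroscopic scale.

\begin{lemma}
\label{lem:follow}
If $\rho>0$, then $\Psi_N(Y):=N^{-d}\sum_{x\in\Lambda_N}\langle\min(1,N^{-\zeta}\phi_x)\rangle^Y$ tends to $0$ in $L^1(\bbP)$.
\end{lemma}

\begin{proof}
Keeping only the edges in one coordinate direction and integrating site by site, we get
\begin{equation}
\label{eq:tree}
\int e^{-\frac14\|\nabla(\phi+Y)\|^2}\prod_{x\in\Lambda_N}\nu_\lambda(\dd\phi_x)\leq(\lambda+2\sqrt\pi)^{|\Lambda_N|}.
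\end{equation}
The configuration $\phi\equiv0$ shows that $z_{\Lambda_N}Z^Y_{N,\lambda}\geq\lambda^{|\Lambda_N|}e^{-\frac12\|\nabla Y\|^2}$.
Jensen's inequality applied to $\langle e^{\frac14\|\nabla(\phi+Y)\|^2}\rangle^Y$ then gives $\bbE\langle\|\nabla\phi\|^2\rangle^Y\leq CN^d$.

Fix $\eta>0$. By \eqref{eq:density}, we can choose $R_0\geq d/\eta$ such that $R_0^{-d}\,\bbE\langle H_{R_0}\rangle^Y\leq\rho+\eta$.
Let $\mathcal C\subset\Lambda_N$ be a cube whose side $R$ is a multiple of $R_0$, and let $\theta$ be the proportion of contacts in $\mathcal C$.
The cube contains $(R/R_0)^d$ regularly spaced translates of $\Lambda_{R_0}$, which cover all but a proportion at most $\eta$ of it.
Conditioning $\phi$ to vanish outside these translates increases $\theta$ stochastically, and makes the translates independent given $Y$.
By the law of large numbers and the ergodic theorem, $\bbE\langle(\theta-\rho)_+\rangle^Y\leq3\eta$ if $R$ is large, uniformly in $N$ and $\mathcal C$.
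Since $\bbE\langle\theta\rangle^Y\geq\rho$, we also have $\bbE\langle(\rho-\theta)_+\rangle^Y\leq3\eta$.
So $\mathcal C$ contains no contact with averaged probability at most $3\eta/\rho$.

If $\mathcal C$ contains a contact, then $\phi$ is bounded on $\mathcal C$ by the sum of $|\phi_x-\phi_y|$ over the edges of $\mathcal C$.
Tiling $\Lambda_N$ by such cubes and using the gradient bound, we obtain $\bbE\Psi_N(Y)\leq3\eta/\rho+C(R)N^{-\zeta}+CR/N$.
Now let $N\to\infty$ and then $\eta\to0$.
\end{proof}

Let $v\geq0$ be a non-zero smooth function with compact support in $(0,1)^d$, and let $V_x:=N^\zeta v(x/N)$.
Fix $M>0$ and set $Y':=Y-MV$.
The function $v$ belongs to the Cameron--Martin space of $Y$, and $V$ has the same norm by self-similarity.
So the law of $Y'$ has relative entropy $CM^2$ with respect to that of $Y$, and Lemma~\ref{lem:follow} implies that $\bbE\Psi_N(Y')\to0$.

We also need a second moment bound.
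Under $\langle\cdot\rangle^{Y'}$, the interface $\phi+Y'$ increases stochastically if we set $\lambda=0$ and raise its boundary values to $\max_{[0,N]^d}Y'+C\sqrt N$.
It then becomes a free field conditioned on an event of probability at least $\frac12$, provided that $C$ is large.
Hence $\langle\phi_x^2\rangle^{Y'}\leq C(\max_{[0,N]^d}|Y'|^2+N)$, and $\bbE\langle\phi_x^2\rangle^{Y'}\leq C(M)N^{2\zeta}$.
By the Cauchy--Schwarz inequality, this bound and $\bbE\Psi_N(Y')\to0$ give, for fixed $M$,
\begin{equation}
\label{eq:small}
\sum_{x\in\Lambda_N}\bbE\langle\phi_x\rangle^{Y'}=o(N^{d+\zeta}).
\end{equation}

Expanding the square in \eqref{def:gibbs}, we have
\[
Z^Y_N=Z^{Y'}_N\,\Big\langle\exp\Big(\tfrac12M^2\|\nabla V\|^2-M(\nabla Y,\nabla V)-M(\nabla\phi,\nabla V)\Big)\Big\rangle^{Y'} .
\]
Here $\|\nabla V\|^2\geq cD_N$ for large $N$, the variable $(\nabla Y,\nabla V)$ is centered, and $|(\nabla\phi,\nabla V)|\leq CN^{\zeta-2}\sum_x\phi_x$ by summation by parts.
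Jensen's inequality and \eqref{eq:small} therefore give
\[
\bbE\log Z^Y_N-\bbE\log Z^{Y'}_N\geq\big(\tfrac12cM^2-o(1)\big)D_N .
\]
But $Y'\leq Y$, with equality outside $\Lambda_N$, so Lemma~\ref{lem:flight} applies to $Y'$ with $u=u^Y+B$.
With \eqref{eq:upper}, this bounds the left-hand side by $CD_N$, with $C$ \emph{independent of $M$}.
For large $M$ this is a contradiction. Hence $\rho=0$, and Theorem~\ref{th:rough} is proved.\qed

\appendix

\section{The integrable family: proof of Theorem~\ref{th:queue}}
\label{app:queue}

Let $\lambda\geq1/(1-s)$, and define $t\geq0$ by $se^t=1-1/\lambda$.
Then $\Phi:=\log\bE[e^{-tX_1}]$ is finite.
Let $\bP_t$ be the law of i.i.d.\ steps with marginal $p_t(k):=p(k)e^{-tk-\Phi}$.
This law is geometric below $b$ with ratio $1-1/\lambda$, so
\[
\bP_t(X_1\leq k)=\lambda\,p_t(k)\qquad\text{for all }k\leq b .
\]
For $a\leq b$ and $x,y\geq0$, it follows that $p_t(y-x+a)m_\lambda(y)=\bP_t(\max(x+X_1-a,0)=y)$.
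These are the transition probabilities of Lindley's recursion \cite{Lin52}, given by $R_0=0$ and $R_n=\max(R_{n-1}+X_n-\xi_n,0)$.
Since $S_N=Y_N$ in \eqref{def:Z}, we obtain, for every wall with steps at most $b$,
\begin{equation}
\label{eq:lindley}
Z^Y_{N,\lambda}=e^{N\Phi+tY_N}\,\bP_t(R_N=0)
=e^{N\Phi+tY_N}\,\bP_t\Big(\sum_{i=j}^N(X_i-\xi_i)\leq0\ \text{ for }1\leq j\leq N\Big).
\end{equation}
For $t=0$ this gives $Z^Y_{N,\lambda}\leq1$, so both critical points are at least $1/(1-s)$.

Let now $t>0$, so that $\bE_tX_1<\bbE\xi_1$.
As in Loynes' construction \cite{Loy62}, extend both sequences to stationary sequences indexed by $\bbZ$.
The last probability in \eqref{eq:lindley} is at least
\[
U_N:=\bP_t\Big(\sum_{i=j}^N(X_i-\xi_i)\leq0\ \text{ for all }j\leq N\Big),
\]
whose law does not depend on $N$.
We have $U_N>0$ a.s., because the sums tend to $-\infty$ as $j\to-\infty$, and $X_N$ is unbounded below.
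Hence $N^{-1}\log Z^Y_{N,\lambda}\to\Phi+t\,\bbE\xi_1$ in probability.
The convergence is almost sure by Kingman's theorem: $\log Z^Y_{N,\lambda}$ is super-additive and at most $N\log\lambda$, and $\log Z^Y_{1,\lambda}=\log(\lambda p(\xi_1))$ is integrable.
This gives the formula for $\f^{\que}(\lambda)$. It is positive, so both critical points equal $1/(1-s)$.

If the $\xi_i$ are i.i.d., take the expectation of \eqref{eq:lindley} and tilt their law by $e^{t\xi_i}$.
The tilt increases their mean, so the averaged probability that $R_N=0$ stays bounded away from $0$.
This gives $\f^{\ann}(\lambda)=\Phi+\log\bbE[e^{t\xi_1}]$.\qed

\section{The free energy on a self-affine wall: proof of Proposition~\ref{prop:F}}

Let $\widetilde Z^Y_N:=z_{\Lambda_N}Z^Y_{N,\lambda}$.
We use the standard estimate $\log z_{\Lambda_N}=f_0N^d+O(N^{d-1}+\log N)$ on the determinant of the Dirichlet Laplacian, where $f_0$ is a constant.

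\subsubsection*{Existence}
Place $\lfloor n/N\rfloor^d$ translates of $\Lambda_N$ by vectors of $N\bbZ^d$ in $\Lambda_n$, and force $\phi=0$ on the remaining sites. This gives
\[
\bbE\log\widetilde Z^Y_n\geq\lfloor n/N\rfloor^d\,\bbE\log\widetilde Z^Y_N-C_\lambda(n^d/N+Nn^{d-1}).
\]
Letting $n\to\infty$ and then $N\to\infty$ shows that the limit exists, and it is finite by \eqref{eq:tree}.
The same inequality gives \eqref{eq:superadd}.
Lemma~\ref{lem:flight} shows that $\f\geq0$, and the configuration $\phi\equiv0$ shows that $\lambda_c<\infty$.

\subsubsection*{The critical point is positive}
The free energy $\f^{\rm flat}$ of the wall $Y\equiv0$ vanishes for small $\lambda>0$, see \cite[\S2]{BM} for $d=1$ and \cite{CV00} for $d=2$.
It is therefore enough to show that $\f\leq\f^{\rm flat}$.

We use Gaussian domination \cite{FSS76}.
It states that on a discrete torus of even side $n$, for any finite measure $\nu$ with compact support in $\bbR$, the integral $\mathcal Z(g):=\int e^{-\frac12\|\nabla(\phi+g)\|^2}\prod_x\nu(\dd\phi_x)$ satisfies $\mathcal Z(g)\leq\mathcal Z(0)$ for every function $g$.
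Let $\nu$ be the restriction of $\nu_\lambda$ to $[0,K]$, and let $n$ be a multiple of $2N$.
Let $g$ be the function which equals $Y$ on $\{0,\dots,N\}^d$, and is even and $2N$-periodic in each coordinate.
Forcing $\phi_x=0$ whenever a coordinate of $x$ is a multiple of $N$, we get
\[
n^{-d}\log\mathcal Z(g)\geq N^{-d}\log\big(\widetilde Z^Y_N\,\bP^Y_{\Lambda_N,\lambda}(\max\phi\leq K)\big)-e_N(Y),
\]
where $e_N(Y)$ does not depend on $n$ or $K$, and $\bbE|e_N(Y)|\leq C_\lambda/N$.
On the other hand, the heights are bounded by $K$, so setting them to $0$ on the coordinate hyperplanes gives $\mathcal Z(0)\leq e^{C(K,\lambda)n^{d-1}}\widetilde Z^{0}_n$.
We let $n\to\infty$ and then $K\to\infty$, and obtain
\[
N^{-d}\log\widetilde Z^Y_N\leq\f^{\rm flat}(\lambda)+f_0+e_N(Y).
\]
Taking expectations and letting $N\to\infty$ concludes the proof.\qed

\end{document}
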